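\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tF}{\widetilde F}
\newcommand{\ty}{\widetilde y}
\newcommand{\tq}{\widetilde q}
\DeclareMathOperator{\sech}{sech}
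\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-equilibrium fluctuation of the Atlas model]{Non-equilibrium fluctuation of\\ the Atlas Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuation of the Atlas model away from equilibrium. The macroscopic initial profile may be any measure on the half-line whose mass grows like $e^{o(x^2)}$. We show that the ranked particles, the lowest one included, fluctuate at scale $t^{1/4}$ around their hydrodynamic positions, and that the joint limit is given by an additive stochastic heat equation on the moving domain of a Stefan problem. The required regularity of the free boundary is proved for every such profile. For i.i.d.\ initial gaps of arbitrary mean and finite variance, the lowest particle converges to a self-similar Gaussian process whose covariance we compute. This process is a fractional Brownian motion only if the mean and variance of the gaps take their equilibrium values.
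\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The Atlas model is a finite or countable system of Brownian particles on the line in which only the lowest particle is pushed upward:
\begin{align}\label{eq:atlas}
	dX_i(t)=\ind_{\{X_i(t)=X_{(0)}(t)\}}\,dt+dB_i(t).
\end{align}
Here the $B_i$ are independent standard Brownian motions and $X_{(0)}\le X_{(1)}\le\cdots$ are the ranked positions. Ties are resolved by the labels, so that exactly one particle has a drift at any time. A drift of strength $\gamma>0$ is reduced to \eqref{eq:atlas} by Brownian scaling. If
\begin{align}\label{eq:wellposed}
	\textstyle\sum_i\exp(-aX_i(0)_+^2)<\infty\quad\text{for all }a>0,
\end{align}
then \eqref{eq:atlas} has a weak solution, which is unique in law \cite{IKS,Sar,Shk}.

The model comes from stochastic portfolio theory \cite{Fer}. Pal and Pitman \cite{PP} showed that independent $\mathrm{Exp}(2)$ gaps are stationary for the infinite system. For that initial law, Dembo and Tsai \cite{DT} proved that the ranked particles fluctuate at scale $t^{1/4}$, the limit being the additive stochastic heat equation on $\R_+:=[0,\infty)$ with Neumann boundary condition. Their proof uses stationarity, and they point out that it does not cover even equally spaced particles at the equilibrium density. Out of equilibrium, laws of large numbers have since been established \cite{CDSS,AB,Jet}, in which the lowest particle follows the free boundary of a Stefan problem. To our knowledge the corresponding fluctuations have remained open; the question is raised in \cite{BBR}. We obtain them here for an arbitrary initial profile.

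For each $\e$ in a sequence tending to zero, consider a solution of \eqref{eq:atlas} whose initial condition may depend on $\e$. Let $X^\e_i(t):=\e^{1/2}X_i(\e^{-1}t)$, $Y^\e:=X^\e_{(0)}$, and
\begin{align*}
	\mu^\e_t:=\e^{1/2}\sum_i\delta_{X^\e_i(t)},\quad
	F^\e(t,x):=\mu^\e_t((-\infty,x]),\quad
	U^\e(t,x):=\int(x-z)_+\,\mu^\e_t(dz).
\end{align*}
We write $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/2t}$, $\Phi_t(x):=\int_{-\infty}^xp_t$ and $\Pi_t(x):=\int_{-\infty}^x\Phi_t$. Convolution with $p_t$ is denoted by $P_t$, and $H:=\partial_t-\frac12\partial_{xx}$.

A \emph{profile} is a non-zero Borel measure $\mu_0$ on $\R$ such that $\min\operatorname{supp}\mu_0=0$ and $\int e^{-ax^2}\mu_0(dx)<\infty$ for all $a>0$. The first condition fixes the origin, and the second is the macroscopic form of \eqref{eq:wellposed}. Let $\bar m:=\mu_0(\R)\in(0,\infty]$, $F_0(x):=\mu_0((-\infty,x])$ and $U_0(x):=\int(x-z)_+\mu_0(dz)$. We center the particles by means of the following obstacle problem.

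\begin{proposition}\label{prop:pde}
For every profile there is a unique continuous $U:\R_+\times\R\to\R_+$ with
\begin{align}\label{eq:obstacle}
	U(t,\cdot)=P_tU_0-\int_0^tP_{t-s}\ind_{\{U(s,\cdot)>0\}}\,ds.
\end{align}
It is convex in $x$, and $\{U>0\}=\{x>y(t)\}$ for a continuous function $y$ with $y(0)=0$ that is locally Lipschitz on $(0,\infty)$. The density $u:=\partial_{xx}U$ is smooth and positive in $\Omega:=\{t>0,\ x>y(t)\}$, and extends continuously to the free boundary with $u(t,y(t))=2$, $t>0$.
\end{proposition}

With $F:=\partial_xU$ and $q(t,m):=\inf\{x:F(t,x)>m\}$, so that $q(t,0)=y(t)$, the fluctuation field is
\begin{align}\label{eq:Ze}
	\cZ^\e_t(m):=\e^{-1/4}\Big[X^\e_{(\lfloor\e^{-1/2}m\rfloor)}(t)-q(t,m)\Big],\qquad m\in[0,\bar m).
\end{align}
We set it to zero if there is no particle of that rank. The symbol $\Rightarrow$ stands for convergence in law with respect to uniform convergence on compact subsets of the indicated domain. Let $\sC$ be the Fr\'echet space of continuous $f:\R\to\R$ for which all the norms $\sup_xe^{-ax^2}|f(x)|$, $a>0$, are finite. We consider two assumptions on the initial data.
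\begin{enumerate}
\item[(A)] The functions $V^\e_0:=\e^{-1/4}(U^\e(0,\cdot)-U_0)$ converge in law in $\sC$ to some $V_0$.
\item[(B)] In addition to (A): the profile has a density $\rho_0$ that is continuous and positive on $\R_+$; $X_{(0)}(0)=0$; $V_0\in C^1(\R)$; and, jointly with (A), $\e^{-1/4}(F^\e(0,\cdot)-F_0)\Rightarrow V_0'$ on $\R$.
\end{enumerate}

To describe the limit, let $\sW$ be a space-time white noise independent of $V_0$, and let $G$ be the continuous version of
\begin{align}\label{eq:G}
	G(t,x):=P_tV_0(x)+\int_0^t\!\int_{y(s)}^\infty\Phi_{t-s}(x-z)\sqrt{u(s,z)}\,\sW(ds,dz).
\end{align}
Let $\beta$ be an auxiliary Brownian motion, and let $\Ex_\beta$ average over $\beta$ only. For $(t,x)\in\Omega$ put $\tau:=\inf\{s\in[0,t]:x+\beta_s\le y(t-s)\}$ and
\begin{align}\label{eq:V}
	V(t,x):=G(t,x)-\Ex_\beta\big[G(t-\tau,y(t-\tau));\ \tau<t\big].
\end{align}
For $t>0$ and $x\le y(t)$ put $V(t,x):=0$.

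\begin{theorem}\label{thm:main}
Let $\mu_0$ be any profile.
\begin{enumerate}[label=(\alph*)]
\item Under \textup{(A)}, almost surely $\partial_xV$ extends continuously from $\Omega$ to $\{t>0,\ x\ge y(t)\}$, and
\begin{align}\label{eq:Z}
	\cZ^\e_t(m)\ \Rightarrow\ \cZ_t(m):=-\frac{\partial_xV(t,q(t,m))}{u(t,q(t,m))}
	\qquad\text{on }(0,\infty)\times[0,\bar m).
\end{align}
In particular $\e^{-1/4}(Y^\e(t)-y(t))\Rightarrow-\frac12\partial_xV(t,y(t))$ on $(0,\infty)$.
\item Under \textup{(B)}, set $V(0,\cdot):=V_0$ and $u(0,\cdot):=\rho_0$. Then $\cZ$ is continuous on $[0,\infty)\times[0,\bar m)$, and $\cZ^\e\Rightarrow\cZ$ there.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:examples}
The profile may have atoms, gaps in its support, or finite mass. Assumption (A) asks only that the initial fluctuation converge after two integrations. For every profile it holds, with $V_0=0$, when $X^\e_i(0)=q(0,\e^{1/2}i)$ for $\e^{1/2}i<\bar m$. By Donsker's theorem and Doob's inequality it also holds when $\{X^\e_i(0)\}$ is a Poisson process of intensity $\e^{-1/2}\mu_0$, conditioned to be non-empty. In that case $V_0(x)=\int_0^xB(F_0(z))dz$ for a Brownian motion $B$. The time $t=0$ cannot be included in part (a): for Poisson data with $F_0(x)=x_+^3$, the position $Y^\e(0)$ is of order $\e^{1/6}\gg\e^{1/4}$.
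\end{remark}

\begin{remark}\label{rmk:SHE}
Formally, $\mathcal X:=\partial_xV$ solves the additive stochastic heat equation with a Robin condition on the free boundary,
\begin{align*}
	H\mathcal X=\sqrt u\,\dot\sW\quad\text{in }\Omega,\qquad
	\tfrac12\partial_x\mathcal X+y'(t)\mathcal X=0\quad\text{at }x=y(t).
\end{align*}
If $\rho_0\equiv2$, then $y\equiv0$, $u\equiv2$, and \eqref{eq:V} reduces to $V(t,x)=G(t,x)-G(t,-x)$. The field $\mathcal X_t(x)=-2\cZ_t(2x)$ is then the mild solution with Neumann boundary condition. For Poisson data, part (b) is thus the main theorem of \cite{DT}. For equally spaced data it confirms the limit predicted there.
\end{remark}

For homogeneous initial data, the law of the lowest particle can be computed. Given $\lambda>0$, define $\kappa\in\R$ and $I_\nu$, $\re\nu>-1$, by
\begin{align}\label{eq:kappa}
	I_\nu:=\int_0^\infty r^\nu e^{-\kappa r-r^2/2}\,dr,\qquad I_1=\lambda/2.
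\end{align}

\begin{corollary}\label{cor:iid}
Start the infinite system from $X_{(0)}(0)=0$ and i.i.d.\ gaps of mean $1/\lambda$ and variance $\varsigma/\lambda^2$, where $\lambda>0$ and $\varsigma\ge0$.
\begin{enumerate}[label=(\alph*)]
\item On $\R_+$ we have $\e^{1/4}\big(X_{(0)}(\e^{-1}t)-\kappa\sqrt{\e^{-1}t}\,\big)\Rightarrow\xi(t)$, where $\xi$ is the centered Gaussian process with $\Ex[\xi(t)\xi(t')]=(tt')^{1/4}\int_\R(t/t')^{i\omega/2}S(\omega)\,d\omega$ and
\begin{align}\label{eq:S}
	S(\omega):=\frac{4\re\big(I_{1/2+i\omega}\,I_{-1/2-i\omega}\big)+\pi\lambda(\varsigma-1)\sech(\pi\omega)}{8\pi\,|I_{3/2+i\omega}|^2}.
\end{align}
In particular, as $t\to\infty$, $t^{-1/4}(X_{(0)}(t)-\kappa\sqrt t)$ converges in law to a centered Gaussian of variance $\int_\R S$.
\item The process $\xi$ is a multiple of a fractional Brownian motion if and only if $(\lambda,\varsigma)=(2,1)$.
\end{enumerate}
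\end{corollary}

\noindent
Poisson data correspond to $\varsigma=1$, and equally spaced data to $\varsigma=0$. For $\lambda=2$, Remark~\ref{rmk:SHE} gives $\xi(t)=-\partial_xG(t,0)$, and the variance equals $\pi^{-1/2}(1+(\sqrt2-1)\varsigma)$.

\begin{remark}
Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS} proved that $X_{(0)}(t)/\sqrt t\to\kappa$ for Poisson data. Atar and Budhiraja \cite{AB} obtained the hydrodynamic limit for infinite profiles of polynomial growth. They showed that the free boundary is continuous if $F_0(x)\ge\lambda_0x$ for some $\lambda_0>0$, and that $Y^\e$ converges to it if moreover the gaps are dominated by i.i.d.\ exponentials. Jettkant \cite{Jet} treated the finite system, and obtained a continuous boundary for densities of bounded variation that do not vanish at the origin. These laws of large numbers do not require the initial data to converge at the rate in (A). On the other hand, Proposition~\ref{prop:pde} and Theorem~\ref{thm:main}(a) need none of the conditions just listed.
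\end{remark}

\begin{remark}
The fluctuation results closest to \cite{DT} are also stationary ones. Banerjee, Budhiraja and Rudzis \cite{BBR} treat the stationary laws with exponentially growing density, under a different scaling that we do not cover. For lattice analogues at equilibrium see \cite{HJV,LV}. Away from equilibrium, Blore, Flynn and Hambly \cite{BFH} recently proved a functional central limit theorem for a different particle approximation of the supercooled Stefan problem. There, particles started from a Poisson process of subcritical intensity are absorbed by a monotone barrier whose position counts the absorbed particles. In the Atlas model the boundary is a single particle, and its limit need not be monotone.
\end{remark}

As in \cite{DT}, we apply It\^o's formula to the empirical measure and never use local times. What replaces stationarity is the fact that $U^\e(t,x)>0$ exactly when $x>Y^\e(t)$. Because of it, $U^\e$ solves \eqref{eq:obstacle} with an additive noise for each fixed $\e$, and the maximum principle applies path by path. To be precise, put $\cK[f](t,x):=\int_0^t\Phi_{t-s}(x-f(s))\,ds$, and define $w^\e$ and $g^\e$ by
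\begin{align}\label{eq:dec}
	U^\e-U=w^\e+g^\e,\qquad w^\e:=\cK[y]-\cK[Y^\e].
\end{align}
Then $|w^\e(t,\cdot)|\le t$ and
\begin{align}\label{eq:Hw}
	Hw^\e=\ind_{\{U>0\}}-\ind_{\{U^\e>0\}}.
\end{align}

By Skorokhod's representation theorem and conditioning, it suffices to prove Theorem~\ref{thm:main} for \emph{deterministic} initial data, which we assume until Section~\ref{sect:cor}. Let $\T:=(0,\infty)$ under (A) and $\T:=[0,\infty)$ under (B), and let
\[
	\eta:=\e^{1/4}.
\]
A second use of Skorokhod's theorem reduces Theorem~\ref{thm:main} to the next two propositions.

\begin{proposition}\label{prop:noise}
We can write $g^\e=\eta G^\e+R^\e$, with $G^\e$ locally Lipschitz in $x$, so that jointly
\begin{align*}
	(G^\e,\eta^{-1}R^\e)\Rightarrow(G,0)\ \text{ on }\R_+\times\R,\qquad
	(\partial_xG^\e,\eta^{-5/2}R^\e)\Rightarrow(\partial_xG,0)\ \text{ on }\T\times\R,
\end{align*}
and $\partial_xG$ is continuous on $\T\times\R$.
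\end{proposition}

\begin{proposition}\label{prop:linear}
Realize the particle systems and $G$ on one probability space so that the convergence in Proposition~\ref{prop:noise} is almost sure. Then $\partial_xV$ has the extension stated in Theorem~\ref{thm:main}, $\cZ$ is continuous on $\T\times[0,\bar m)$, and $\cZ^\e\to\cZ$ in probability, locally uniformly on this set.
\end{proposition}

\section{Outline of the Proof of Propositions~\ref{prop:noise} and \ref{prop:linear}}\label{sect:outline}

Constants $C,c\in(0,\infty)$ may change from line to line but never depend on $\e$. We write $\|\cdot\|_n$ for the $L^n(\Pro)$ norm, and derivatives of convex functions are taken from the right. The operator $H$ acts in the sense of distributions, and $f$ is called caloric if $Hf=0$. We use the maximum principle in the following standard form; see, e.g., \cite{Wat}.

\begin{lemma}\label{lem:MP}
Let $\mathcal O=\{t_1<t<t_2,\ a_-(t)<x<a_+(t)\}$, where each $a_\pm$ is continuous or identically $\pm\infty$. If $f\in C(\mathcal O)$ and $Hf\le0$ on $\{f>0\}$, then $f_+$ is subcaloric. If moreover $f$ is bounded above and $\limsup f\le0$ at each point of the bottom and lateral boundary, then $f\le0$.
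\end{lemma}

\noindent
Indeed, $f_+$ satisfies the local sub-mean value inequality on $\{f>0\}$ by assumption, and trivially elsewhere.

Proposition~\ref{prop:noise} rests on a moment bound for the particle density down to the scale $\eta^2$ of a single gap (Lemma~\ref{lem:density}). This bound needs no information on $Y^\e$, because the drift contributes at most a logarithm wherever it acts.

For Proposition~\ref{prop:linear}, Lemma~\ref{lem:MP} gives $U^\e-U=O(\eta)$ at once. Since $U$ vanishes quadratically at $y$, this can at best locate $Y^\e$ to within $\eta^{1/2}$, whereas we need precision $o(\eta)$. Moreover, a few particles far below the rest would hardly be visible in $U^\e$. We deal with the second difficulty first.

Call a continuous function $\tU(t,x)$ \emph{admissible} if it is convex in $x$, zero for $x\le\ty(t)$ and positive for $x>\ty(t)$, for some continuous $\ty$. Put $\tF:=\partial_x\tU$ and $\tq(t,m):=\inf\{x:\tF(t,x)>m\}$. The function $U^\e$ is admissible, with boundary $Y^\e$ and quantiles $X^\e_{(\lfloor\e^{-1/2}m\rfloor)}(t)$. With $c_*:=1/1600$, we say that $\tU$ is \emph{non-degenerate at} $(t,x,\ell)$ if
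\begin{align}\label{eq:ND}
	\sup_{(t-\ell^2)_+\le s\le t}\tU(s,x)\le c_*\ell^2\quad\text{implies}\quad\ty(t)\ge x-\ell.
\end{align}

\begin{proposition}\label{prop:ND}
Fix $T,L<\infty$. With probability tending to one, $U^\e$ is non-degenerate at every $(t,x,\ell)\in[0,T]\times[-L,L]\times[\eta^{5/4},1]$ such that $t\ge\ell^2$ or $x\le Y^\e(0)$.
\end{proposition}

The first difficulty is resolved by a deterministic estimate. It is linear in the size $\theta$ of the perturbation, and it asks for no regularity of the noise in time.

\begin{proposition}\label{prop:stab}
For each $\Lambda\ge1$ there exist $\theta_0,C_0\in(0,\infty)$ with the following property. Let $0<\theta\le\theta_0r$ and $\cI=[t_0-r^2,t_0]\subset\R_+$. Let $U,\tU$ be any admissible functions on $\cI\times\R$, with boundaries $y,\ty$, and put $Q:=\{t\in\cI,\ |x-y(t)|\le r\}$. Assume that
\begin{enumerate}[label=(\roman*)]
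\item $y$ is $(\Lambda/r)$-Lipschitz, $U$ is $C^1$ in $x$, and $\Lambda^{-1}\le\partial_{xx}U\le\Lambda$ on $Q\cap\{x>y(t)\}$;
\item on $Q$ we have $|\tU-U|\le\theta r$ and $\tU-U=w+g$, where $w$ is continuous and
\[
	Hw=\ind_{\{U>0\}}-\ind_{\{\tU>0\}},\qquad|g(t,x)-g(t,x')|\le\theta(|x-x'|+\theta);
\]
\item $\tU$ is non-degenerate at $(t,x,\ell)$ whenever $(t,x)\in Q$, $\ell\ge\theta$ and $t-\ell^2\in\cI$.
\end{enumerate}
Then, at time $t_0$,
\begin{align*}
	|\ty-y|\le C_0\theta,\qquad
	\sup_{x\le y+r/8}|\tF-F|\le C_0\theta,\qquad
	\sup_{m\ge0:\ q(m)\le y+r/10}|\tq(m)-q(m)|\le C_0\theta.
\end{align*}
\end{proposition}

We apply Proposition~\ref{prop:stab} three times. With $\theta=C\eta$, it shows that $Y^\e-y=O(\eta)$, from which we identify $V$ as the limit of $\eta^{-1}(U^\e-U)$. Next we compare $U^\e$, in a small neighborhood of $(t_0,y(t_0))$, with the translate of $U$ by $\eta\cZ_{t_0}(0)$. The translation cancels the linear part of $V$, so $\theta$ can be taken to be an arbitrarily small multiple of $\eta$. Finally, at scale $r\asymp\sqrt t$, the proposition handles small times under (B).

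\begin{remark}
Equation \eqref{eq:obstacle} is the oxygen consumption problem of Crank and Gupta \cite{CG}, and its relation to the Stefan problem is classical. Non-degeneracy, and the comparison of $\partial_tU$ with $\partial_xU$ in Section~\ref{sect:pde}, are standard tools for obstacle problems; see \cite{CPS}. The idea that an obstacle problem linearizes to a Dirichlet problem goes back at least to Mignot \cite{Mig}. For particle systems, splitting schemes and comparison of integrated profiles appear in \cite{CDGP}. Tang and Tsai \cite{TT} use integral identities like \eqref{eq:Ito} below to prove a hydrodynamic limit for the Atlas model with absorption, and they note a link with variational inequalities.
\end{remark}

Section~\ref{sect:pde} contains the proof of Proposition~\ref{prop:pde}. The probabilistic estimates, Propositions~\ref{prop:noise} and \ref{prop:ND}, are proved in Section~\ref{sect:apriori}. Sections~\ref{sect:stab}, \ref{sect:linear} and \ref{sect:cor} treat Proposition~\ref{prop:stab}, Proposition~\ref{prop:linear} and Corollary~\ref{cor:iid}, in that order.

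\section{The free boundary: Proof of Proposition~\ref{prop:pde}}\label{sect:pde}

\subsection{Existence and uniqueness}
The difference $f$ of two solutions satisfies $|f|\le t$, and $Hf\le0$ on $\{f>0\}$. Lemma~\ref{lem:MP} therefore gives uniqueness.

For existence, fix $h>0$, let $U^h_0:=U_0$, and set
\[
	U^h_k:=(P_hU^h_{k-1}-h)_+=:P_hU^h_{k-1}-h\chi^h_k.
\]
Each $U^h_k$ is non-negative, non-decreasing and convex. Also $0\le\chi^h_k\le1$, with $\chi^h_k=1$ where $U^h_k>0$, and $U^h_k=P_{kh}U_0-h\sum_{j\le k}P_{(k-j)h}\chi^h_j$. Along a sequence $h\to0$, the functions $\chi^h_{\lceil s/h\rceil}(x)$ converge weak-$*$ in $L^\infty$ to some $\chi$. Consequently $U^h_{\lceil t/h\rceil}$ converges locally uniformly to
\[
	U:=P_tU_0-\int_0^tP_{t-s}\chi(s,\cdot)\,ds,
\]
and $\chi=1$ a.e.\ on $\{U>0\}$. As $HU=-\chi$ is bounded, $\partial_tU$ and $\partial_{xx}U$ are locally square integrable for $t>0$. They therefore vanish a.e.\ on $\{U=0\}$, and so does $\chi$. This proves \eqref{eq:obstacle}. It also shows that $U$ is convex and non-decreasing in $x$, that $F=\partial_xU$ is continuous for $t>0$, and that $U$ is smooth on $\{t>0,\ U>0\}$.

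\subsection{Bounds on $y$ and $u$}
Let $y(t):=\inf\{x:U(t,x)>0\}$. We claim that
\begin{align}\label{eq:ybd}
	-\sqrt{2P_tU_0(0)}\le y(t)\le U_0^{-1}(t),
\end{align}
where $U_0^{-1}$ is the inverse of $U_0$ on $\R_+$. The upper bound follows from $U\ge U_0-t$. For the lower bound we use the paraboloids
\begin{align}\label{eq:parab}
	b_{t,x}(s,z):=\tfrac12(z-x)^2+\tfrac12(t-s),\qquad Hb_{t,x}=-1.
\end{align}
Let $r:=\sqrt{2P_tU_0(0)}$. On $[0,t]\times[-2r,0]$ we have $U\le P_tU_0(0)=r^2/2$, so $U\le b_{t,-r}$ on the parabolic boundary of this rectangle. Lemma~\ref{lem:MP} gives $U(t,-r)=0$, as claimed. In particular $y$ is locally bounded and $y(0+)=y(0)=0$. Since $U=P_tU_0-\cK[y]$, we also get $F(t,\infty)=\bar m$.

Next let $f_h(t,x):=h^{-1}(U(t+h,x)-U(t,x))$. For either sign, $H(\pm f_h)\le0$ on $\{\pm f_h>0\}$. Moreover $f_h(t,\cdot)-P_tf_h(0,\cdot)$ is bounded for bounded $t$. By Lemma~\ref{lem:MP}, $|f_h|$ is subcaloric and $\pm f_h(t,\cdot)\le P_t[(\pm f_h(0,\cdot))_+]$. Put $\rho_h:=2h^{-1}(P_hU_0-U_0)=h^{-1}\int_0^hP_s\mu_0\,ds$. By \eqref{eq:obstacle} we have $\rho_h/2-1\le f_h(0,\cdot)\le\rho_h/2$, and $f_h(0,x)\ge0$ for $x\le0$. Hence
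\begin{align}\label{eq:fh}
	-P_t\big[(1-\rho_h/2)_+\ind_{(0,\infty)}\big]\le f_h(t,\cdot)\le\tfrac12P_t\rho_h.
\end{align}
In $\Omega$ we have $\partial_tU=u/2-1$, so letting $h\to0$ yields
\begin{align}\label{eq:ubd}
	2(1-\Phi_t(x))\le u(t,x)\le2+P_t\mu_0(x),\qquad(t,x)\in\Omega.
\end{align}

\subsection{Regularity}\label{sect:reg}
Fix $0<t_1<t_2$ and let $J:=[t_1/2,2t_2]$. By \eqref{eq:ybd}, \eqref{eq:fh} and \eqref{eq:ubd}, there is $K\ge1$ such that, for $t,t'\in J$ and $|x|\le1+\sup_J|y|$,
\begin{align}\label{eq:K}
	|U(t,x)-U(t',x)|\le K|t-t'|,\qquad K^{-1}\le u(t,x)\le K\ \text{ if }x>y(t).
\end{align}
Then $(y(t')-y(t))_+^2/(2K)\le U(t,y(t'))\le K|t-t'|$. Thus $|y(t)-y(t')|\le2K|t-t'|^{1/2}$ on $J$.

Let $t\in[3t_1/4,t_2]$ and $x=y(t)+z$ with $z\in(0,1/2]$. Define
\[
	\tau_z:=\inf\{s:\beta_s\le-2K\sqrt s-2z\},\qquad\tau':=(t_1/4)\wedge\inf\{s:|\beta_s|=1/2\}.
\]
For small $h$, the process $|f_h|(t-s,x+\beta_s)$, $s\le\tau'$, is a submartingale bounded by $K$. If $2K\sqrt h\le z$, it vanishes at time $\tau_z$ on $\{\tau_z\le\tau'\}$. Optional stopping, followed by $h\to0$, gives
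\[
	|\partial_tU(t,y(t)+z)|\le\varpi(z):=K\,\Pro(\tau_z>\tau').
\]
By the law of the iterated logarithm, $\varpi(z)\downarrow0$ as $z\downarrow0$. Hence $\partial_tU$, extended by zero outside $\Omega$, is continuous for $t>0$, and $u\to2$ at the free boundary.

Let $A:=2+2K$, and choose $r>0$ with $r^2\le t_1/4$, $Ar\le1/2$ and $\varpi(Ar)\le1/2$. Given $t\in[t_1,t_2]$ and $x\in(y(t),y(t)+r]$, consider on $[t-r^2,t]\times[x-r,x+r]$ the function
\[
	f:=U-Ar\,\partial_xU\pm r^2\partial_tU-b_{t,x}.
\]
It is continuous, caloric in $\Omega$, and non-positive outside $\Omega$. Every point $(s,z)$ of the rectangle has $z-y(s)\le Ar$. So $U\le Ar\,\partial_xU$ there by convexity, and $r^2|\partial_tU|\le r^2/2$. On the parabolic boundary $b_{t,x}\ge r^2/2$, and thus $f\le0$. Lemma~\ref{lem:MP} gives $f(t,x)\le0$, whence $|\partial_tU|\le(A/r)\partial_xU$ at $(t,x)$. For small $c>0$, the level curve $\{U=c\}$ is therefore an $(A/r)$-Lipschitz graph over $[t_1,t_2]$. These curves converge to $y$ as $c\downarrow0$, which completes the proof of Proposition~\ref{prop:pde}. \qed

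\medskip
The Lipschitz constant just obtained depends only on $K$ and $t_1$. This gives the following information at small times.

\begin{lemma}\label{lem:small}
Suppose $\mu_0$ has a density $\rho_0$ that is continuous and positive on $\R_+$. For each $L$, the density $u$ is bounded above and away from zero on $\Omega\cap\{t\le2,\ x\le L\}$. As $t\to0$, $u(t,x)\to\rho_0(x)$ locally uniformly in $x>0$. Moreover, there is $\Lambda\ge1$ such that, for all $t\in(0,1]$,
\begin{align*}
	|y(t)|\le\Lambda\sqrt t,\qquad y\text{ is }(\Lambda/\sqrt t)\text{-Lipschitz on }[t/2,t],
\end{align*}
and $\Lambda^{-1}\le u(t,\cdot)\le\Lambda$ on $(y(t),y(t)+1]$.
\end{lemma}

\begin{proof}
Here $P_t\mu_0$ is locally bounded up to $t=0$, and $\rho_h\to\rho_0$ on $(0,\infty)$. So \eqref{eq:fh} improves the lower bound in \eqref{eq:ubd} to
\[
	u\ge P_t\big[2\cdot\ind_{(-\infty,0]}+(\rho_0\wedge2)\ind_{(0,\infty)}\big].
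\]
This proves the bounds on $u$, and \eqref{eq:ybd} gives $|y(t)|\le C\sqrt t$ for $t\le2$. The convergence of $u$ follows from $u=P_t\mu_0-\int_0^tp'_{t-s}(x-y(s))\,ds$. Finally, $r^{-2}U(r^2t,rx)$ solves \eqref{eq:obstacle} for the density $\rho_0(r\,\cdot)$. By \eqref{eq:fh} and the preceding bounds, it satisfies \eqref{eq:K} for $[t_1,t_2]=[1/2,1]$ with $K$ independent of $r\in(0,1]$. Scaling back gives the Lipschitz bound.
\end{proof}

\section{A-priori estimates: Proof of Propositions~\ref{prop:noise} and \ref{prop:ND}}\label{sect:apriori}

Fix $T,L<\infty$. The rescaled particles satisfy $dX^\e_i=\e^{-1/2}\ind_{\{X^\e_i=Y^\e\}}dt+dB^\e_i$, for independent standard Brownian motions $B^\e_i$. Since $F^\e(0,z)\le U^\e(0,z+1)$, assumption (A) gives $\int e^{-cz_+^2}\mu^\e_0(dz)\le C(c)$ for all $c>0$. In particular \eqref{eq:wellposed} holds. From $X^\e_i(s)\ge X^\e_i(0)+B^\e_i(s)$ and the Gaussian tail of $\min_{[0,T]}B^\e_i$ we then obtain, for all $c>0$ and $n\ge1$,
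\begin{align}\label{eq:basic}
	\e^{1/2}\sum_i\Big\|\sup_{s\le T}e^{-cX^\e_i(s)_+^2}\Big\|_n\le C(c,n,T).
\end{align}

Let $\varphi_\sigma$ be one of $\Pi_\sigma$, $\Phi_\sigma$, $p_\sigma$. For $0\le t<\tau$, It\^o's formula gives
\begin{align}\label{eq:Ito}
\begin{split}
	(\varphi_{\tau-t}*\mu^\e_t)(x)=(\varphi_\tau*\mu^\e_0)(x)&-\int_0^t\varphi'_{\tau-s}(x-Y^\e(s))\,ds\\
	&-\e^{1/2}\sum_i\int_0^t\varphi'_{\tau-s}(x-X^\e_i(s))\,dB^\e_i(s).
\end{split}
\end{align}
All sums over $i$ converge in every $L^n$, by \eqref{eq:basic} and the Burkholder--Davis--Gundy (BDG) inequality.

Put $\Upsilon(\tau):=\tau^{-1/4}$ under (A), and $\Upsilon(\tau):=1$ under (B).

\begin{lemma}\label{lem:density}
Fix $n\ge2$. For $|x|\le L$, $\tau\in[\e,T]$ and $t\in[0,\tau-\e]$,
\begin{align*}
	\|P_{\tau-t}\mu^\e_t(x)\|_n\le C\,\Upsilon(\tau)(\tau-t)^{-1/4}.
\end{align*}
\end{lemma}

\begin{proof}
Consider first $t=0$. The particles outside $[x-1,x+1]$ contribute at most $C$, so
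\[
	P_\tau\mu^\e_0(x)\le C+C\tau^{-1/2}\sup_{|z|\le L+1}\mu^\e_0([z,z+\sqrt\tau]).
\]
Under (A) the supremum is bounded. Under (B) it is at most $C(\sqrt\tau+\eta)\le C\tau^{1/4}$. This proves the claim for $t=0$.

For general $t$, let $a:=\sup_{s\le t}\|P_{\tau-s}\mu^\e_s(x)\|_n$, which is finite by \eqref{eq:basic}. Use \eqref{eq:Ito} with $\varphi=p$. Since $|p'_\sigma|\le C/\sigma$, the drift term is at most $C\log(\tau/(\tau-t))$. Since $(p'_\sigma)^2\le C\sigma^{-3/2}p_\sigma$, the quadratic variation of the martingale term has $L^{n/2}$ norm at most
\[
	C\e^{1/2}a\int_0^t(\tau-s)^{-3/2}ds\le Ca.
\]
By BDG, $a\le P_\tau\mu^\e_0(x)+C\log(\tau/(\tau-t))+C\sqrt a$, and the lemma follows.
\end{proof}

The next bound holds path by path.

\begin{lemma}\label{lem:global}
Let $L$ be so large that $U_0(L)>T+1$ and $\sup_{[0,T]}|y|<L$. If $b:=\sup_{[0,T]\times[-L,L]}|g^\e|\le1$, then $|w^\e|\le b$ on $[0,T]\times[-L,\infty)$.
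\end{lemma}

\begin{proof}
We have $U^\e=P_tU_0-\cK[Y^\e]+g^\e$, which is positive at $x=L$. So $Y^\e<L$. By \eqref{eq:Hw}, $Hw^\e$ is positive only where $y<x\le Y^\e$. There $|x|\le L$ and $U^\e\le U$, so $w^\e\le b$. Lemma~\ref{lem:MP} on $(0,T)\times\R$ gives $w^\e\le b$.

Similarly, $Hw^\e$ is negative only where $x\le y$. For $-L\le x\le y$ we have $w^\e=U^\e-g^\e\ge-b$. This includes the line $x=-L$, so Lemma~\ref{lem:MP} on $(0,T)\times(-L,\infty)$ gives $w^\e\ge-b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Define $W^\e$ by
\begin{align}\label{eq:W}
	P_\e U^\e(t,\cdot)=P_{t+\e}U^\e(0,\cdot)-P_\e\cK[Y^\e](t,\cdot)+\eta W^\e(t,\cdot).
\end{align}
Both $W^\e$ and $\partial_xW^\e$ are continuous. By \eqref{eq:Ito} with $\tau=t+\e$,
\begin{align*}
	W^\e(t,x)=-\eta\sum_i\int_0^t\Phi_{t+\e-s}(x-X^\e_i(s))\,dB^\e_i(s),
\end{align*}
and $\partial_xW^\e$ is given by the same formula with $p$ in place of $\Phi$. We have $g^\e=\eta G^\e+R^\e$ for $G^\e:=P_tV^\e_0+W^\e$ and
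\begin{align}\label{eq:R}
	R^\e:=(U^\e-P_\e U^\e)+(P_{t+\e}-P_t)U^\e(0,\cdot)+(\cK[Y^\e]-P_\e\cK[Y^\e]).
\end{align}
By (A), $P_tV^\e_0\to P_tV_0$ locally uniformly on $\R_+\times\R$, and the $x$-derivatives converge locally uniformly for $t>0$. Under (B) the derivatives converge up to $t=0$, to a continuous limit. To see this, use a smooth cutoff to split $V^\e_0$ into a compactly supported part and a distant part. It remains to study $W^\e$ and $R^\e$.

\emph{Step 1: tightness.} Let $0\le t\le t'\le T$ and $|x|,|x'|\le L$. Put $d:=|x-x'|+|t-t'|^{1/2}$, $\sigma:=t+\e-s$ and $\sigma':=t'+\e-s$. We have $|p_\sigma(x-z)-p_{\sigma'}(x'-z)|\le C\sigma^{-1/2}(1\wedge d\sigma^{-1/2})$, and so
\[
	(p_\sigma(x-z)-p_{\sigma'}(x'-z))^2\le Cd^{1/4}\sigma^{-5/8}\big(p_\sigma(x-z)+p_{\sigma'}(x'-z)\big).
\]
Also $p_\sigma^2\le\sigma^{-1/2}p_\sigma$. Lemma~\ref{lem:density} and BDG now give, for every $n\ge4$,
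\begin{align*}
	\|\partial_xW^\e(t,x)\|_n^2&\le C\Upsilon(t+\e)\int_0^t\sigma^{-3/4}ds\le C,\\
	\|\partial_xW^\e(t,x)-\partial_xW^\e(t',x')\|_n^2&\le C\Upsilon(t+\e)\Big(d^{1/4}\int_0^t\sigma^{-7/8}ds+\int_t^{t'}(\sigma')^{-3/4}ds\Big)\\
	&\le C\Upsilon(t+\e)\,d^{1/4}.
\end{align*}
The first bound implies $\|W^\e(t,x)-W^\e(t,x')\|_n\le C|x-x'|$. For time increments, note that $|\Phi_\sigma-\Phi_{\sigma'}|\le C((t'-t)/\sigma)^{1/2}$, and that both functions, evaluated at $x-z$, are at most $Ce^{-cz_+^2}$. By \eqref{eq:basic} and BDG,
\[
	\|W^\e(t,x)-W^\e(t',x)\|_n^2\le C|t-t'|^{1/2}.
\]
As $W^\e(0,\cdot)=0$, the Kolmogorov--Chentsov criterion shows that $W^\e$ is tight in $C(\R_+\times\R)$ and that $\partial_xW^\e$ is tight in $C(\T\times\R)$.

\emph{Step 2: the remainder.} Let $\Delta f(x):=f(x+\sqrt\e)+f(x-\sqrt\e)-2f(x)$. Since $p_\e(x+z)+p_\e(x-z)\ge2e^{-1/2}p_\e(x)$ for $|z|\le\sqrt\e$,
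\[
	0\le\Pi_\e(x)-x_+\le\e p_\e(x)\le2\int(\sqrt\e-|z|)_+\,p_\e(x+z)\,dz=2\Delta\Pi_\e(x).
\]
Hence $0\le P_\e U^\e-U^\e\le2\Delta P_\e U^\e$, and the middle term of \eqref{eq:R} lies in $[0,\e P_{t+\e}\mu^\e_0]$. We expand $\Delta P_\e U^\e$ by \eqref{eq:W}. Both $|\Delta P_\e\cK[Y^\e]|$ and $|\cK[Y^\e]-P_\e\cK[Y^\e]|$ are at most $C\int_0^T(1\wedge\e\sigma^{-1})\,d\sigma$. Using Lemma~\ref{lem:density} at time zero for the remaining terms, we get on $[0,T]\times[-L,L]$
\[
	|R^\e(t,x)|\le C\e|\log\e|+C\eta^3\Upsilon(t+\e)+2\eta|\Delta W^\e(t,x)|.
\]
Here $\Upsilon(t+\e)\le\eta^{-1}$, and $\Delta W^\e\Rightarrow0$ by tightness. Thus $\eta^{-1}R^\e\Rightarrow0$ on $\R_+\times\R$. On compact subsets of $\T\times\R$, the function $\Upsilon$ is bounded, and $\eta^{-2}\Delta W^\e$ is bounded in probability by the tightness of $\partial_xW^\e$. Thus $\eta^{-5/2}R^\e\Rightarrow0$ there.

\emph{Step 3: the limit.} Steps 1 and 2 give $g^\e\Rightarrow0$. By Lemma~\ref{lem:global}, $U^\e\to U$ locally uniformly in probability. By convexity, $F^\e(s,z)\to F(s,z)$ in probability for all $s>0$ and $z\in\R$. A linear combination $\sum_jc_jW^\e(t_j,x_j)$ is the terminal value of a continuous martingale with total quadratic variation
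\[
	\int_0^\infty\!\!\int\Big(\sum_jc_j\ind_{\{s<t_j\}}\Phi_{t_j+\e-s}(x_j-z)\Big)^2\mu^\e_s(dz)\,ds.
\]
With \eqref{eq:basic} providing domination, this converges in probability to the same expression with $\e=0$ and with $u(s,z)\ind_{\{z>y(s)\}}dz$ in place of $\mu^\e_s(dz)$. The limit is deterministic. By the martingale central limit theorem, the finite-dimensional laws of $W^\e$ converge to those of the stochastic integral in \eqref{eq:G}. In any joint limit point of $(W^\e,\partial_xW^\e)$, the second component is the $x$-derivative of the first. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ND}]
Let $r_*:=\eta^{3/2}$. Consider the scales $r=2^kr_*\le1$, $k\ge0$, and the points $x\in r_*\mathbb Z\cap[-L-1,L+1]$. For each such pair let
\[
	E(t):=\int_{x-5r}^{x-r}U^\e(t,z)\,dz.
\]
This is the integral against $\mu^\e_t$ of a $C^1$ function with derivative $-\min\{4r,(x-r-z)_+\}$. By It\^o's formula,
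\begin{align}\label{eq:dE}
	dE=\Big[\tfrac12\mu^\e_t((x-5r,x-r))-\min\{4r,(x-r-Y^\e(t))_+\}\Big]dt+dM,
\end{align}
where $M$ is a continuous martingale with $d\langle M\rangle\le16\eta^2r^2F^\e(t,x-r)\,dt$. Note that
\begin{align}\label{eq:UtoF}
	U^\e(t,x)\le r^2\quad\text{implies}\quad F^\e(t,x-r)\le r\ \text{ and }\ E(t)\le4r^3.
\end{align}
So $M':=\int\ind_{\{U^\e(s,x)\le r^2\}}dM$ has $d\langle M'\rangle\le16\eta^2r^3dt$. We work on the event that, for all pairs $(r,x)$ and all $0\le s\le t\le T$,
\begin{align}
	&|M'(t)-M'(s)|\le r^3/2&&\text{if }t-s\le10r^2,\label{eq:ev1}\\
	&Y^\e(t)\ge\min\{Y^\e(s),L\}-r_*|\log\e|&&\text{if }t-s\le10r_*^2.\label{eq:ev2}
\end{align}

This event has probability tending to one. By the exponential martingale inequality, \eqref{eq:ev1} fails within a given time interval of length $20r^2$ with probability at most $Ce^{-cr/\eta^2}\le C\exp(-c\eta^{-1/2})$, and only polynomially many intervals and pairs are needed. If \eqref{eq:ev2} fails, then, since the drift is non-negative, some particle visits $(-\infty,L]$ and has a Brownian increment larger than $r_*|\log\e|$ in absolute value over a time at most $10r_*^2$. By the Cauchy--Schwarz inequality and \eqref{eq:basic}, this has probability at most $C\e^{-1/2}r_*^{-1}e^{-c|\log\e|^2}$.

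\emph{One scale.} Suppose that $U^\e(\cdot,x)\le r^2$ on $J:=[(t-10r^2)_+,t]$, and that $t\ge10r^2$ or $x\le Y^\e(0)$. We claim that
\begin{align}\label{eq:onestep}
	\max_JY^\e\ge x-2r\qquad\text{and}\qquad U^\e(t,x-5r)\le(r/2)^2.
\end{align}
Call $s\in J$ good if $Y^\e(s)\ge x-2r$. At all other times in $J$, the drift in \eqref{eq:dE} is at most $r/2-r=-r/2$, by \eqref{eq:UtoF}. If there were no good time, then $J$ would have length $10r^2$, and $E(t)\le4r^3-5r^3+r^3/2<0$. So there is a last good time $\sigma$. The function $U^\e(\sigma,\cdot)$ vanishes at $x-2r$ and has slope at most $r$ up to $x-r$, so $E(\sigma)\le r^3/2$. The drift is negative on $(\sigma,t]$, and \eqref{eq:ev1} gives $E(t)\le r^3$. Since $4rU^\e(t,x-5r)\le E(t)$, this proves \eqref{eq:onestep}.

\emph{Iteration.} Let $(t,x,\ell)$ be as in the proposition, and assume the premise of \eqref{eq:ND}. Choose $r_0=2^kr_*\in(\ell/40,\ell/20]$ and a grid point $x_0\in(x-r_*,x]$. Set $r_j:=2^{-j}r_0$ and $x_{j+1}:=x_j-5r_j$. Then
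\[
	U^\e(\cdot,x_j)\le r_j^2\quad\text{on }[(t-20r_j^2)_+,t],\qquad j=0,\dots,k.
\]
For $j=0$ this holds because $c_*\ell^2\le r_0^2$. The induction step is \eqref{eq:onestep}, applied at every time in $[(t-10r_j^2)_+,t]$. For $j=k$, the first part of \eqref{eq:onestep} provides $s\in[(t-10r_*^2)_+,t]$ with $Y^\e(s)\ge x_k-2r_*\ge x-\ell/2-3r_*$. For small $\e$ we have $(3+|\log\e|)r_*\le\eta^{5/4}/2\le\ell/2$. So \eqref{eq:ev2} gives $Y^\e(t)\ge x-\ell$.
\end{proof}

\section{Proof of Proposition~\ref{prop:stab}}\label{sect:stab}

The statement is invariant under time shifts and under the scaling $U\mapsto r^{-2}U(r^2t,rx)$, $\theta\mapsto\theta/r$. So we take $r=1$ and $\cI=[0,1]$. In this section constants depend only on $\Lambda$, and $\theta_0$ is as small as needed. Let
\[
	D:=\tU-U,\qquad d(t):=|\ty(t)-y(t)|,\qquad c_1:=c_*\wedge\Lambda^{-1}.
\]
The first lemma bounds $d$ in terms of $D$, and the second bounds $D$ in terms of $d$.

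\begin{lemma}\label{lem:Dtod}
Let $\theta\le\ell\le1/(4\Lambda)$ and $t\in[\ell^2,1]$. If $|D(s,x)|\le c_1\ell^2$ whenever $s\in[t-\ell^2,t]$ and $|x-y(s)|\le2\ell$, then $d(t)\le2\ell$.
\end{lemma}

\begin{proof}
By (i), $U(t,y(t)+2\ell)\ge2\ell^2/\Lambda>c_1\ell^2$. So $\tU$ is positive at this point, and $\ty(t)<y(t)+2\ell$. Now let $x:=y(t)-\ell$. For $s\in[t-\ell^2,t]$ we have $|y(s)-y(t)|\le\ell$, hence $y(s)-2\ell\le x\le y(s)$. Thus $\tU(s,x)=D(s,x)\le c_*\ell^2$, and (iii) gives $\ty(t)\ge y(t)-2\ell$.
\end{proof}

\begin{lemma}\label{lem:dtoD}
Let $\theta\le\delta\le1/8$, and suppose that $d\le\delta$ on $[t_1,t_2]\subset[0,1]$. Then
\[
	|D(t,x)|\le C\theta\,\frac{|x-y(t)|+\delta}{\sqrt{t-t_1}},\qquad t\in(t_1,t_2],\quad x\le y(t)+3/8.
\]
\end{lemma}

\begin{proof}
Let $a(t):=y(t)-\delta$. To the left of $a$ both $U$ and $\tU$ vanish. There $D=0$, and $w=-g$ is caloric. We remove the noise by reflecting this part of $w$ across $a$, after a small averaging. For $z:=x-a(t)\in[0,1/2]$ put
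\[
	v(t,x):=w(t,x)-\bar w(t,2a(t)-x),\qquad\bar w(t,x'):=\theta^{-1}\int_{x'-2\theta}^{x'-\theta}w(t,x'')\,dx''.
\]
Only points of $Q$ strictly to the left of $a$ enter the average. So $\bar w$ is smooth and caloric at the points $(t,2a(t)-x)$, $t_1<t<t_2$, and $|\partial_x\bar w|\le2\theta$ there by (ii). It follows that
\begin{align}\label{eq:v}
	|Hv-Hw|=|2a'\,\partial_x\bar w|\le4\Lambda\theta,\qquad|D-v|\le2\theta z+3\theta^2.
\end{align}
The second bound holds because $D-v$ is the difference between $g(t,x)$ and an average of $g(t,\cdot)$ over points within distance $2z+2\theta$ of $x$.

Let $\psi(z):=1-e^{-Az}$ with $A:=2\Lambda+2$. Let $h(s,z)$ be the probability that $z+\beta_{s'}+\Lambda s'>0$ for all $s'\le s$, that is,
\[
	h(s,z)=\Phi_s(\Lambda s+z)-e^{-2\Lambda z}\Phi_s(\Lambda s-z).
\]
Then $\partial_sh=\frac12\partial_{zz}h+\Lambda\partial_zh$ and $\partial_zh\ge0$. Also $h(0+,z)=1$ for $z>0$, and $0\le h\le Cz/\sqrt s$ for $s\le1$. Since $|a'|\le\Lambda$, as functions of $(t,x)$ we have $H[h(t-t_1,z)]\ge0$ and $H[\psi(z)]\ge Ae^{-Az}\ge e^{-A}$. For large $K=K(\Lambda)$, the barrier
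\[
	b:=3\theta^2+K\theta\big(\psi(z)+h(t-t_1,z)\big)
\]
therefore satisfies $Hb\ge4\Lambda\theta$ and $b\ge|D-v|$.

The barrier also dominates $|v|$ on the parabolic boundary of $\{t_1<t<t_2,\ 0<z<1/2\}$. Indeed, $|v|\le3\theta^2$ at $z=0$, and $|v|\le2\theta+3\theta^2$ everywhere by (ii) and \eqref{eq:v}. On $\{v>b\}$ we have $D>0$, hence $\tU>0$, hence $Hw\le0$ and $H(v-b)\le0$. By Lemma~\ref{lem:MP}, $v\le b$. On $\{v<-b\}$ we have $D<0$, hence $U>0$ and $Hw\ge0$, and we get $v\ge-b$ in the same way. Thus $|D|\le2b$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
\emph{The boundary.} Since $|D|\le\theta$ on $Q$, Lemma~\ref{lem:Dtod} with $\ell=(\theta/c_1)^{1/2}$ gives
\begin{align}\label{eq:rough}
	d(t)^2\le4\theta/c_1,\qquad t\in[1/4,1].
\end{align}
Let $M:=\max_{[1/4,1]}(t-1/4)^{1/2}d(t)$ be attained at $t_*$, and put $\tau:=t_*-1/4$ and $d_*:=d(t_*)$. Suppose that $M\ge K\theta$ for some $K\ge4/c_1$. Then $d_*\ge K\theta$. Also \eqref{eq:rough} gives $d_*^2\le M=\sqrt\tau\,d_*$, so $d_*^2\le\tau$. By the choice of $t_*$, we have $d\le2d_*$ on $[t_*-3\tau/4,t_*]$. Apply Lemma~\ref{lem:dtoD} on this interval with $\delta=2d_*$, and let $\ell:=d_*/4$. For $s\in[t_*-\ell^2,t_*]$ and $|x-y(s)|\le2\ell$ we get
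\[
	|D(s,x)|\le C\theta d_*/\sqrt\tau=C\theta d_*^2/M\le C\ell^2/K.
\]
If $K=K(\Lambda)$ is large, Lemma~\ref{lem:Dtod} yields $d_*\le2\ell=d_*/2$, which is absurd. Hence $M<K\theta$, and $d\le2K\theta$ on $[1/2,1]$.

\emph{The distribution function.} One more use of Lemma~\ref{lem:dtoD} gives
\begin{align}\label{eq:Dlin}
	|D(t,x)|\le C\theta(|x-y(t)|+\theta),\qquad t\in[3/4,1],\quad x\le y(t)+3/8.
\end{align}
Let $K':=8(K+\Lambda)$, take $x=y(1)+z$ with $K'\theta\le z\le1/8$, and put $\rho:=z/(4\Lambda)\ge2\theta$. The points $(s,x')$ of the rectangle $[1-\rho^2,1]\times[x-\rho,x+\rho]$ satisfy $z/2\le x'-y(s)\le3z/2$. They lie to the right of both boundaries, so $w$ is caloric there. By \eqref{eq:Dlin} and (ii), the oscillation of $w=D-g$ over each time slice of the rectangle is at most $C\theta\rho$.

Let $\phi$ be a smooth probability density supported in $(x-\rho,x+\rho)$ with $\int|\phi''|\le C\rho^{-2}$. Then $|\frac d{ds}\int w\phi|=\frac12|\int w\phi''|\le C\theta/\rho$. So the oscillation of $w$ over the whole rectangle is also at most $C\theta\rho$. The interior gradient estimate for the heat equation gives $|\partial_xw(1,\cdot)|\le C\theta$ on $[x-\theta,x+\theta]$. With (ii), this yields $|D(1,x\pm\theta)-D(1,x)|\le C\theta^2$. By convexity and (i),
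\begin{align}\label{eq:convex}
	\tF(1,x)\le\frac{\tU(1,x+\theta)-\tU(1,x)}\theta\le F(1,x)+C\theta.
\end{align}
The backward difference quotient gives the matching lower bound. For $x\le y(1)+K'\theta$, monotonicity and the bound at $z=K'\theta$ show that both $F$ and $\tF$ lie in $[0,C\theta]$. Thus $|\tF-F|\le C_1\theta$ at time $1$ for $x\le y(1)+1/8$.

\emph{The quantiles.} We omit the time variable. Let $q=q(m)\le y+1/10$ and $h:=2\Lambda C_1\theta$. Then $\tF(q+h)\ge m+h/\Lambda-C_1\theta>m$, so $\tq(m)\le q+h$. If $q-h\ge y$, then likewise $\tF(q-h)<m$, so $\tq(m)\ge q-h$. Otherwise $\tq(m)\ge\ty\ge y-2K\theta\ge q-h-2K\theta$.
\end{proof}

\section{Proof of Proposition~\ref{prop:linear}}\label{sect:linear}

It suffices to prove almost sure convergence along a subsequence of any given subsequence. By the Borel--Cantelli lemma, we may therefore assume that, almost surely, for all integers $T,L$ the event of Proposition~\ref{prop:ND} occurs for all small $\e$. We fix such a realization. The rest of the argument is deterministic, and constants may depend on the realization.

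\subsection{Positive times}\label{sect:positive}
Fix $0<t_1<t_2$ and $M<\bar m$, and let $r_1:=\min\{1/2,\sqrt{t_1/2}\}$. By Proposition~\ref{prop:pde}, there is $\Lambda$ such that hypothesis (i) of Proposition~\ref{prop:stab} holds for all $t_0\in[t_1,t_2]$ and $r\le r_1$. The same is true for every spatial translate of $U$. Hypothesis (iii) holds for $\tU=U^\e$ as soon as $\theta\ge\eta^{5/4}$.

\emph{Step 1: the order of the fluctuation.} By Proposition~\ref{prop:noise} and Lemma~\ref{lem:global}, hypothesis (ii) holds for the decomposition \eqref{eq:dec}, with $r=r_1$ and $\theta=C\eta$. Hence, for $t\in[t_1,t_2]$ and $x\le y(t)+r_1/8$,
\begin{align}\label{eq:order}
	|Y^\e-y|\le C\eta,\qquad|F^\e-F|\le C\eta,\qquad|U^\e-U|\le C\eta(|x-y|+\eta).
\end{align}
The last bound follows by integrating the second.

\emph{Step 2: identification of $V$.} By Lemma~\ref{lem:global}, the functions $\eta^{-1}w^\e$ are uniformly bounded on $\Omega\cap\{t\le T\}$ for every $T$. On each compact subset of $\Omega$ they are caloric for small $\e$. So they are precompact in $C^1_{\rm loc}(\Omega)$. Let $N$ be a limit point. It is caloric in $\Omega$ and bounded for bounded times. By \eqref{eq:order}, $N+G\to0$ at every point $(t,y(t))$, $t>0$.

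Near a point $(0,x_0)$ with $x_0>0$, both $U$ and $U^\e$ are positive for small $\e$. Thus $w^\e$, extended by zero to negative times, is caloric in a fixed neighborhood of this point. By equicontinuity, $N\to0$ at $(0,x_0)$.

For $(t,x)\in\Omega$, the process $N(t-s,x+\beta_s)$, $s<\tau\wedge t$, is a bounded martingale. On $\{\tau\ge t\}$ we have $x+\beta_t>0$ almost surely. Optional stopping therefore gives $N=V-G$, with $V$ as in \eqref{eq:V}. In particular the limit point is unique. Together with \eqref{eq:order}, this shows that
\begin{align}\label{eq:UtoV}
	\eta^{-1}(U^\e-U)\to V\quad\text{locally uniformly on }(0,\infty)\times\R.
\end{align}
Moreover, $V$ is continuous there and $\partial_xV$ is locally bounded.

\emph{Step 3: regularity of $V$ at the boundary.} Define $N:=V-G$ on all of $(0,\infty)\times\R$. It is the limit of $\eta^{-1}w^\e$, so it is caloric on both sides of the free boundary. The function
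\[
	v(t,z):=N(t,y(t)+z)-N(t,y(t)-z)
\]
is continuous and odd in $z$. For $z\ne0$ it satisfies
\[
	Hv=f:=y'(t)\big[\partial_xN(t,y(t)+z)-\partial_xN(t,y(t)-z)\big],
\]
and $f$ is odd and locally bounded on $(0,\infty)\times\R$. Take a rectangle that is symmetric in $z$, and let $v_1$ be the heat potential of the restriction of $f$ to it. Then $v_1$ is odd, and $v_1$ and $\partial_zv_1$ are continuous. Inside the rectangle, $v-v_1$ is continuous, odd, and caloric for $z\ne0$. By the reflection principle it is caloric across $z=0$. Hence $\partial_zv$ is continuous.

Since $N=-G$ to the left of $y$, for $z\ge0$ we have
\[
	V(t,y(t)+z)=v(t,z)+G(t,y(t)+z)-G(t,y(t)-z).
\]
So $\partial_xV$ is continuous up to the boundary. The function $q$ is continuous on $(0,\infty)\times[0,\bar m)$, because $F$ is continuous and increases strictly from $0$ to $\bar m$ on $[y(t),\infty)$. It follows that $\cZ$ is continuous there.

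\emph{Step 4: the bulk.} Let $h:=\pm\eta^{3/2}$ and $D:=U^\e-U=w^\e+\eta G^\e+R^\e$. By Step 2 and Proposition~\ref{prop:noise},
\[
	h^{-1}\big(D(t,x+h)-D(t,x)\big)=\eta\,\partial_xV(t,x)+o(\eta)
\]
locally uniformly in $\Omega$. By convexity, as in \eqref{eq:convex}, we get $F^\e-F=\eta\,\partial_xV+o(\eta)$. Writing $q=q(t,m)$, this gives
\begin{align}\label{eq:invert}
	F^\e(t,q+\eta z)=m+\eta\big(u(t,q)z+\partial_xV(t,q)\big)+o(\eta),
\end{align}
uniformly for bounded $z$ and for $(t,q)$ in compact subsets of $\Omega$. As $u>0$, for every $r>0$ we conclude that $\cZ^\e\to\cZ$ uniformly on $\{t\in[t_1,t_2],\ m\le M,\ q(t,m)\ge y(t)+r/10\}$.

\emph{Step 5: the edge.} Fix $\alpha>0$. For $t_0\in[t_1,t_2]$ let $a:=\cZ_{t_0}(0)$ and $k:=\partial_xG(t_0,y(t_0))$. The function $\partial_xV+au$ vanishes at $(t_0,y(t_0))$. By uniform continuity there is $r\le r_1$, independent of $t_0$, such that on $Q':=\{t_0-r^2\le t\le t_0,\ |x-y(t)|\le2r\}$
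\begin{align}\label{eq:flat}
	|\partial_xG-k|\le\alpha/2,\qquad|\partial_xV+au|\le\alpha/4\ \text{ if }x\ge y(t).
\end{align}
In particular $|V+aF|\le\alpha r/2$ on $Q'$.

Let $U^a(t,x):=U(t,x-\eta a)$. By \eqref{eq:UtoV}, $\eta^{-1}(U^\e-U^a)\to V+aF$ uniformly on $Q'$, and uniformly in $t_0$. So $|U^\e-U^a|\le\alpha\eta r$ on $Q'$ for small $\e$. Write $U^\e-U^a=w+g$, where
\[
	g:=g^\e-\eta kx,\qquad w:=w^\e+U-U^a+\eta kx.
\]
Then $Hw=\ind_{\{U^a>0\}}-\ind_{\{U^\e>0\}}$. By \eqref{eq:flat} and Proposition~\ref{prop:noise},
\[
	|g(t,x)-g(t,x')|\le\alpha\eta|x-x'|+o(\eta^2)\quad\text{on }Q'.
\]
Hence Proposition~\ref{prop:stab} applies to the pair $(U^a,U^\e)$ with $\theta=\alpha\eta$. The quantiles of $U^a$ are $q+\eta a$. So, for small $\e$ and all $t_0\in[t_1,t_2]$,
\[
	|\cZ^\e_{t_0}(m)-a|\le C_0\alpha\quad\text{whenever }q(t_0,m)\le y(t_0)+r/10.
\]
For these $m$, \eqref{eq:flat} gives $|\cZ_{t_0}(m)-a|\le\Lambda\alpha$. The constants $C_0$ and $\Lambda$ do not depend on $\alpha$. Together with Step 4, this proves that $\cZ^\e\to\cZ$ uniformly on $[t_1,t_2]\times[0,M]$. The proof under (A) is complete.

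\subsection{Small times}
Assume (B), and let $\Lambda$ be as in Lemma~\ref{lem:small}. Since $V_0\in C^1$ vanishes on $(-\infty,0]$, we have $\partial_xG(0,0)=V_0'(0)=0$.

\begin{lemma}\label{lem:corner}
For every $\alpha>0$ there is $\tau\in(0,1]$ such that $|Y^\e-y|<\alpha\eta$ on $[0,\tau]$ for all small $\e$.
\end{lemma}

\begin{proof}
Let $\delta:=\alpha\eta$ and $K:=3\Lambda+4$, and let $\vartheta>0$ be a small constant depending only on $\Lambda$. Choose $\tau$ so that $|\partial_xG|\le\vartheta\alpha/(8K)$ on $[0,\tau]\times[-K\sqrt\tau,K\sqrt\tau]$. Suppose that $|Y^\e-y|$, which starts at zero, first reaches $\delta$ at a time $t_*\le\tau$. Put $r:=\sqrt{t_*}\vee\delta$. For small $\e$, on $[0,t_*]\times[-Kr,Kr]$,
\begin{align}\label{eq:gcorner}
	|g^\e(t,x)-g^\e(t,x')|\le\frac{\vartheta\delta}{4K}|x-x'|+o(\eta^2)\le\vartheta\delta r.
\end{align}

Up to time $t_*$, both $y$ and $Y^\e$ stay in $[a,-a]$, where $a:=-(\Lambda+1)r$. For $x\ge a$ let $v(t,x):=w^\e(t,x)-w^\e(t,2a-x)$. This function is bounded, vanishes for $t=0$ and for $x=a$, and satisfies $Hv=Hw^\e$ for $x>a$. Since $w^\e=-g^\e$ to the left of $a$,
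\[
	|U^\e-U-v|=|g^\e(t,x)-g^\e(t,2a-x)|\le\vartheta\delta r,\qquad a\le x\le(\Lambda+2)r.
\]
Where $\pm Hv>0$ we have $x\le-a$ and $\pm(U^\e-U)\le0$, and so $\pm v\le\vartheta\delta r$. Lemma~\ref{lem:MP} gives $|v|\le\vartheta\delta r$. Therefore
\begin{align}\label{eq:Dcorner}
	|U^\e-U|\le2\vartheta\delta r\qquad\text{for }t\le t_*,\ x\le(\Lambda+2)r.
\end{align}

Suppose first that $\sqrt{t_*}\ge\delta/(4\Lambda)$. Apply Proposition~\ref{prop:stab} at $t_0=t_*$, with radius $r':=\sqrt{t_*}/2\ge r/(8\Lambda)$ and $\theta:=16\Lambda\vartheta\delta$. Its hypotheses hold by Lemma~\ref{lem:small}, \eqref{eq:gcorner}, \eqref{eq:Dcorner} and Proposition~\ref{prop:ND}, and $\theta/r'\le128\Lambda^2\vartheta\le\theta_0$. We get $\delta\le16C_0\Lambda\vartheta\delta$, which is false for small $\vartheta$.

Otherwise $r=\delta$, and $|y|\le\delta/4$ on $[0,t_*]$. For small $\vartheta$, \eqref{eq:Dcorner} gives
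\[
	U^\e(t_*,\delta/2)\ge\frac{\delta^2}{32\Lambda}-2\vartheta\delta^2>0,\qquad
	\sup_{s\le t_*}U^\e(s,-\delta/4)\le c_*(\delta/4)^2.
\]
The first bound shows that $Y^\e(t_*)<\delta/2$. Since $-\delta/4\le Y^\e(0)$, the second bound and Proposition~\ref{prop:ND} show that $Y^\e(t_*)\ge-\delta/2$. Hence $|Y^\e-y|(t_*)\le3\delta/4$, again a contradiction.
\end{proof}

Take $\alpha,\tau$ as in the lemma, $\delta=\alpha\eta$ and $t\le\tau$. We claim that $|\partial_xw^\e(t,x)|\le C(\Lambda)\delta$ for all $x$. We have
\[
	\partial_xw^\e(t,x)=\int_0^t\big[p_\sigma(x-y(t-\sigma))-p_\sigma(x-Y^\e(t-\sigma))\big]d\sigma.
\]
The range $\sigma\le\delta^2$ contributes at most $C\delta$, since $p_\sigma\le\sigma^{-1/2}$. So does the range $\sigma\ge t/2$, since $|p'_\sigma|\le C/\sigma$. In the remaining range, Lemma~\ref{lem:small} and $|p''_\sigma|\le C\sigma^{-3/2}$ bound the integrand by
\[
	\delta\,|p'_\sigma(x-y(t))|+C\delta\sigma^{-3/2}\big(\delta+\Lambda\sigma t^{-1/2}\big).
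\]
As $\int_0^\infty|p'_\sigma(z)|\,d\sigma\le1$ for all $z$, the claim follows.

The density $u$ is locally bounded up to $t=0$. So the difference quotient argument of Step 4 now gives
\[
	|\eta^{-1}(F^\e-F)-\partial_xG|\le C(\Lambda)\alpha+o(1)\quad\text{on }[0,\tau]\times[-L,L],
\]
for every $L$. Let $t_\e\to0$ and $m_\e\to m\in[0,\bar m)$ along any subsequence. Since $\alpha$ is arbitrary,
\[
	\eta^{-1}(F^\e-F)(t_\e,\cdot)\to V_0'\ \text{ locally uniformly},\qquad\eta^{-1}(Y^\e-y)(t_\e)\to0.
\]
Also $q(t_\e,m_\e)\to q(0,m)$. If $m>0$, then $u(t_\e,\cdot)\to\rho_0$ uniformly near $q(0,m)$, and as in \eqref{eq:invert} we obtain $\cZ^\e_{t_\e}(m_\e)\to\cZ_0(m)$. If $m=0$, then $F^\e-F=o(\eta)$ within distance $\eta$ of $q(t_\e,m_\e)$. Since $u\ge\Lambda^{-1}$ there to the right of $y$, the last paragraph of Section~\ref{sect:stab} gives $\cZ^\e_{t_\e}(m_\e)\to0=\cZ_0(0)$. Hence, for $M<\bar m$,
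\[
	\lim_{\tau\to0}\ \limsup_{\e\to0}\ \sup_{t\le\tau,\ m\le M}|\cZ^\e_t(m)-\cZ_0(m)|=0.
\]
Combined with Section~\ref{sect:positive}, this gives both the continuity of $\cZ$ at $t=0$ and the locally uniform convergence on $[0,\infty)\times[0,\bar m)$. \qed

\section{Proof of Corollary~\ref{cor:iid}}\label{sect:cor}

\subsection{Proof of part (a)}
Take $\rho_0\equiv\lambda$. By the functional central limit theorem for renewal processes, $\eta^{-1}(F^\e(0,x)-F_0(x))\Rightarrow\sqrt{\lambda\varsigma}\,B(x_+)$ for a Brownian motion $B$. As the gaps have finite variance, the first absolute moment of the left side is at most $C(1+\sqrt{x_+})$. This gives $\Ex\sup_{|x|\le L}|V^\e_0|\le C(1+L)^{3/2}$, which upgrades the local convergence of $V^\e_0$ to convergence in $\sC$. So (B) holds. The limit $\xi:=\cZ_\cdot(0)$ is linear in $G$, hence centered Gaussian.

Let $k(r):=e^{-\kappa r-r^2/2}$, where for the moment $\kappa:=y(1)$. By uniqueness and scaling in \eqref{eq:obstacle}, $y(t)=\kappa\sqrt t$. Multiply \eqref{eq:obstacle} by $e^{-x-t/2}$, integrate in $x$, and let $t\to\infty$. The left side tends to zero, since $U$ grows polynomially and vanishes for $x\le\kappa\sqrt t$. We find $\lambda=\int_0^\infty k(\sqrt s)\,ds=2I_1$. This is \eqref{eq:kappa}, which determines $\kappa$ because $I_1$ is strictly decreasing in $\kappa$.

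Being the scaling limit of a single process, $\xi$ is self-similar of index $1/4$. Thus $\xi(r^2)=r^{1/2}\zeta(\log r)$ for a continuous stationary Gaussian process $\zeta$. We must show that $\zeta$ has spectral density $S$.

Since $\eta^{-1}(Y^\e-y)\to\xi$ uniformly on bounded intervals, \eqref{eq:dec} and \eqref{eq:UtoV} give
\[
	V(t,x)=G(t,x)+\int_0^tp_{t-s}(x-y(s))\,\xi(s)\,ds,\qquad t>0,\ x\in\R.
\]
For $a>0$, multiply by $e^{-ax-a^2t/2}$, integrate in $x$, and let $t\to\infty$. The stochastic integral in \eqref{eq:G} has variance at most $tP_tF_0(x)=\lambda t\,\Pi_t(x)$, which justifies Fubini's theorem. The left side tends to zero in $L^2$, because $\|V(t,x)\|_2$ grows polynomially and $V=0$ for $x\le\kappa\sqrt t$. Therefore
\begin{align*}
	L(a):=\int_0^\infty k(a\sqrt t)\,\xi(t)\,dt
	=-\frac{\sqrt{\lambda\varsigma}}{a^2}\int_0^\infty e^{-ax}dB(x)-\frac1a\iint_\Omega e^{-az-a^2s/2}\sqrt u\,d\sW.
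\end{align*}
For $a,b>0$ let $n(s):=e^{-(a^2+b^2)s/2}\int_{y(s)}^\infty e^{-(a+b)z}u(s,z)\,dz$. Then
\[
	\Ex[L(a)L(b)]=\frac{\lambda\varsigma}{a^2b^2(a+b)}+\frac1{ab}\int_0^\infty n(s)\,ds.
\]
Testing \eqref{eq:obstacle} against $e^{-(a+b)z}$ gives $n'=ab\,n-(a+b)k(a\sqrt s)k(b\sqrt s)$. Moreover $n(0)=\lambda/(a+b)$ and $n(\infty)=0$. Integrating this equation in $s$, we obtain
\begin{align}\label{eq:covL}
	(ab)^{5/2}\,\Ex[L(a)L(b)]=\lambda(\varsigma-1)\frac{\sqrt{ab}}{a+b}+2\sqrt{ab}\,(a+b)\int_0^\infty k(ar)k(br)\,r\,dr.
\end{align}

Now put $a=e^{-\sigma}$ and $b=e^{-\sigma'}$. By a change of variables,
\[
	a^{5/2}L(a)=2\int_0^\infty r^{3/2}k(r)\,\zeta(\sigma+\log r)\,dr.
\]
This process is stationary in $\sigma$, and its spectral measure is $4|I_{3/2+i\omega}|^2$ times that of $\zeta$. On the right side of \eqref{eq:covL},
\[
	\frac{\sqrt{ab}}{a+b}=\frac12\sech\frac{\sigma-\sigma'}2=\frac1{2\pi}\int_\R e^{i\omega(\sigma-\sigma')}\,\pi\sech(\pi\omega)\,d\omega.
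\]
With $f_1(r):=r^{3/2}k(r)$ and $f_2(r):=r^{1/2}k(r)$, Plancherel's theorem in the variable $\log r$ shows that the last term of \eqref{eq:covL} equals
\[
	2\int_0^\infty\big[f_1(ar)f_2(br)+f_2(ar)f_1(br)\big]\frac{dr}r
	=\frac1{2\pi}\int_\R e^{i\omega(\sigma-\sigma')}\,4\re\big(I_{1/2+i\omega}I_{-1/2-i\omega}\big)\,d\omega.
\]
This gives \eqref{eq:S}, provided $I_{3/2+i\omega}\ne0$.

To check this, let $f(z):=\int_0^\infty r^\nu e^{-zr-r^2/2}dr$ with $\re\nu>-1$. Integration by parts gives $(e^{-z^2/2}f')'=(\nu+1)e^{-z^2/2}f$. Hence
\[
	-e^{-\kappa^2/2}f'(\kappa)\overline{f(\kappa)}=\int_\kappa^\infty e^{-z^2/2}\big(|f'|^2+(\nu+1)|f|^2\big)\,dz.
\]
The right side has positive real part, so $I_\nu=f(\kappa)\ne0$. \qed

\subsection{Proof of part (b)}
The law of $\xi$ depends only on $(\lambda,\varsigma)$. For $(\lambda,\varsigma)=(2,1)$ it is a multiple of the fractional Brownian motion of Hurst index $1/4$, by \cite{DT}. Let $S_{\rm eq}$ be the corresponding spectral density. If $\xi$ is a multiple of a fractional Brownian motion for some other $(\lambda,\varsigma)$, then self-similarity forces the index to be $1/4$, and so $S=cS_{\rm eq}$.

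In terms of the parabolic cylinder function, $f(z)=\Gamma(\nu+1)e^{z^2/4}D_{-\nu-1}(z)$. We use the classical asymptotic formula \cite[Section 8.4]{EMOT}
\[
	D_{-\nu}(z)/D_{-\nu}(0)=e^{-z\sqrt\nu}\big(1+O(|\nu|^{-1/2})\big),\qquad|\nu|\to\infty,\quad|\arg\nu|\le\pi/2,
\]
valid uniformly for bounded complex $z$. By Cauchy's estimate we may take its logarithmic derivative. For $j=\pm1/2$ and $\omega\to+\infty$, this gives
\[
	I_{j+1+i\omega}/I_{j+i\omega}=\sqrt{i\omega}-\kappa/2+O(\omega^{-1/2}).
\]
By Stirling's formula, $|I_{3/2+i\omega}|^2=e^{-\pi\omega/2+O(\sqrt\omega)}$, so the term with $\sech(\pi\omega)$ in \eqref{eq:S} is exponentially small. Consequently
\[
	2\pi S(\omega)=2^{-1/2}\omega^{-3/2}+\tfrac\kappa2\,\omega^{-2}+O(\omega^{-5/2}).
\]
So $S=cS_{\rm eq}$ forces $c=1$ and $\kappa=0$, that is, $\lambda=2$. Then \eqref{eq:S} forces $\varsigma=1$. \qed

\begin{thebibliography}{99}

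\bibitem{AB}
R.~Atar and A.~Budhiraja.
On free boundary problems for the Atlas model.
arXiv:2507.15479, 2025.

\bibitem{BBR}
S.~Banerjee, A.~Budhiraja, and P.~Rudzis.
Fluctuations of the Atlas model from inhomogeneous stationary profiles.
arXiv:2310.04545, 2023.

\bibitem{BFH}
T.~Blore, D.~G.~M. Flynn, and B.~Hambly.
Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations.
arXiv:2611.17200, 2026.

\bibitem{CDSS}
M.~Cabezas, A.~Dembo, A.~Sarantsev, and V.~Sidoravicius.
Brownian particles with rank-dependent drifts: out-of-equilibrium behavior.
{\em Comm. Pure Appl. Math.}, 72:1424--1458, 2019.

\bibitem{CPS}
L.~Caffarelli, A.~Petrosyan, and H.~Shahgholian.
Regularity of a free boundary in parabolic potential theory.
{\em J. Amer. Math. Soc.}, 17:827--869, 2004.

\bibitem{CDGP}
G.~Carinci, A.~De~Masi, C.~Giardin\`a, and E.~Presutti.
{\em Free Boundary Problems in PDEs and Particle Systems}.
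Springer, 2016.

\bibitem{CG}
J.~Crank and R.~S. Gupta.
A moving boundary problem arising from the diffusion of oxygen in absorbing tissue.
{\em J. Inst. Math. Appl.}, 10:19--33, 1972.

\bibitem{DT}
A.~Dembo and L.-C. Tsai.
Equilibrium fluctuation of the Atlas model.
{\em Ann. Probab.}, 45:4529--4560, 2017.

\bibitem{EMOT}
A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger, and F.~G. Tricomi.
{\em Higher Transcendental Functions}, Vol.~II.
McGraw-Hill, 1953.

\bibitem{Fer}
E.~R. Fernholz.
{\em Stochastic Portfolio Theory}.
Springer, 2002.

\bibitem{HJV}
F.~Hern\'andez, M.~Jara, and F.~J. Valentim.
Equilibrium fluctuations for a discrete Atlas model.
arXiv:1507.04786, 2015.

\bibitem{IKS}
T.~Ichiba, I.~Karatzas, and M.~Shkolnikov.
Strong solutions of stochastic equations with rank-based coefficients.
{\em Probab. Theory Related Fields}, 156:229--248, 2013.

\bibitem{Jet}
P.~Jettkant.
The Atlas model and SDEs with boundary interaction.
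arXiv:2511.17486, 2025.

\bibitem{LV}
C.~Landim and S.~B. Volchan.
Equilibrium fluctuations for a driven tracer particle dynamics.
{\em Stochastic Process. Appl.}, 85:139--158, 2000.

\bibitem{Mig}
F.~Mignot.
Contr\^ole dans les in\'equations variationelles elliptiques.
{\em J. Funct. Anal.}, 22:130--185, 1976.

\bibitem{PP}
S.~Pal and J.~Pitman.
One-dimensional Brownian particle systems with rank-dependent drifts.
{\em Ann. Appl. Probab.}, 18:2179--2207, 2008.

\bibitem{Sar}
A.~Sarantsev.
Infinite systems of competing Brownian particles.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:2279--2315, 2017.

\bibitem{Shk}
M.~Shkolnikov.
Competing particle systems evolving by interacting L\'evy processes.
{\em Ann. Appl. Probab.}, 21:1911--1932, 2011.

\bibitem{TT}
W.~Tang and L.-C. Tsai.
Optimal surviving strategy for drifted Brownian motions with absorption.
{\em Ann. Probab.}, 46:1597--1650, 2018.

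\bibitem{Wat}
N.~A. Watson.
{\em Introduction to Heat Potential Theory}.
American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
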